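\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sect}[1]{\vspace{6mm}\noindent{\bf #1}.\par\vspace{2mm}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}.}

\begin{document}
\title{\sl The Dirac-Fock energy of heavy atoms from many-body no-photon QED}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

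\begin{abstract}\sl
We derive the Dirac-Fock ground state energy of a heavy atom from the
second-quantized Coulomb Hamiltonian of the electron-positron field.
All pair creation terms are kept, and the Hamiltonian is minimized over all
states of given charge. We fix $\alpha Z\in(0,1)$ and let $Z\to\infty$, with
a lattice spacing that tends slowly to zero and a volume that may grow like
an arbitrarily large power of $Z$. For every $N\le Z$, the binding energy
then equals the Dirac-Fock energy up to $O(Z^{5/3-\delta})$ atomic units.
For a neutral atom this error is smaller than the exchange term.
\end{abstract}

\sect{1 - Introduction}

The Dirac-Fock (DF) model is the standard starting point for computations
on heavy atoms. Its equations have solutions \cite{ES,Pa}, and it has a good
notion of ground state \cite{Se}. Unlike the Hartree-Fock model, however, it
is not obtained by restricting a many-body energy that is bounded from
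below. Barbaroux, Esteban and S\'er\'e \cite{BES} singled out its physical
justification as an important open question: can it be derived from quantum
electrodynamics (QED), in a regime adapted to heavy atoms?

\medskip
Two approaches have been studied. Mittleman \cite{Mi} freezes the Dirac
sea, minimizes the energy of the electrons, and then optimizes over the sea;
see \cite{BBHS,BFHS} for rigorous versions. It is shown in \cite{BES} that,
for weak repulsion, this max-min procedure gives the DF ground state for
closed shells but can fail to do so for open shells. Meng \cite{Me} proved
that the two energies are nevertheless close, for a fixed number of
electrons and a large speed of light. The second approach is the
Bogoliubov-Dirac-Fock model of Chaix and Iracane \cite{CI}, in which the sea
is polarized. Its minimizers solve the DF equations perturbed by vacuum
polarization terms \cite{HLSo,HLS}. In these works the Hartree-Fock
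approximation is made at the outset, so they do not compare DF with the
spectrum of the QED Hamiltonian.

\medskip
For nonrelativistic atoms, such a comparison is the theorem of Bach
\cite{Ba} and Graf-Solovej \cite{GS}. The Hartree-Fock and Schr\"odinger
energies differ by $O(Z^{5/3-\delta})$ atomic units, while the exchange term
is of order $Z^{5/3}$. In the relativistic limit, where $Z\to\infty$ with
$\alpha Z$ fixed, the Scott term of order $Z^2$ has been found for no-pair
Hamiltonians \cite{HS,MS} and for the DF model without exchange \cite{FLT}.
Pair creation is absent from these models.

\medskip
Here we prove the analogue of Bach's theorem with the QED Hamiltonian on one
side and the DF model on the other. As in \cite{CI,BBHS,HLSo}, QED means
Coulomb gauge QED without transverse photons. As in \cite{BES}, the nucleus
is extended. The theory is regularized on a lattice of spacing
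$Z^{-\varepsilon}$, with $\varepsilon$ small, and the interaction is switched
off beyond a distance $L\le Z^K$, with $K$ arbitrary. We do not remove the
cut-offs at fixed $Z$.

\medskip
The main obstacle is the correlation energy of the sea, which grows like the
volume. Perturbation theory predicts that it is as large as the Scott term
already in the volume occupied by the atom. It has to be cancelled against
the energy of the bare nucleus. We do this with a Schrieffer-Wolff
transformation of high order. The usual estimates for such transformations
\cite{DFFR,BDL} need a summable interaction, which the Coulomb interaction is
not. We write it as an integral of squares, keep the squares intact under
the transformation, and measure each virtual process by how far it moves
charge. Local charge conservation then reduces all infrared divergences to
powers of $\log L$.

\medskip
Our main results, Theorems \ref{main} and \ref{dress}, are stated in \S2.
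Sections 3 and 4 deal with the DF energy, \S5 with the Dirac sea, and
Sections 6 and 7 with the QED energy.

\sect{2 - Notations and main results}

We set $\hbar=m=c=1$, fix $\nu\in(0,1)$, and take $\alpha=\nu/Z$. The number
of electrons is an integer $0\le N\le Z$, and $Z$ is always large.
Atomic units are recovered by dividing energies by $\alpha^2$. Thus the
Thomas-Fermi, Scott and exchange energies have orders $Z^{1/3}$, $1$ and
$Z^{-1/3}$ in our units. We use $\|\cdot\|_q$ for Lebesgue norms of functions
and for Schatten norms of operators.

The nuclear density $\mathfrak n\ge0$ is fixed, smooth, radial and compactly
supported, with integral $1$. On $L^2(\R^3,\C^4)$, with $p=-i\nabla$ and the
standard Dirac matrices, let
$$D=\boldsymbol\alpha\cdot p+\beta,\quad V=-\nu\,\mathfrak n*|x|^{-1},\quad
h=D+V,\quad P=\one(h>0).$$
By the min-max principle of \cite{DES}, the eigenvalues of $D+tV$,
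$0\le t\le1$, lie above those of $D-\nu/|x|$, which are explicit \cite{Th}.
Hence $D+tV$ has no spectrum in $(-1,\sqrt{1-\nu^2})$, and the eigenvalues
of $h$ in $(0,1)$, counted with multiplicity, satisfy
\begin{equation}\label{levels}
1-\lambda_j\le Cj^{-2/3}.
\end{equation}

\step{The DF energy} For a density matrix $\gamma$ with density
$\rho_\gamma$, put $T(\gamma)=\tr(p^2\gamma)$ and
$$I(\rho,\rho')=\iint\frac{\rho(x)\rho'(y)}{|x-y|},\qquad
X(\gamma)=\iint\frac{|\gamma(x,y)|^2}{|x-y|}.$$
The DF functional, with the rest mass subtracted, is
$$\cE(\gamma)=\tr\big((h-1)\gamma\big)
+\frac\alpha2\big(I(\rho_\gamma,\rho_\gamma)-X(\gamma)\big).$$
The mean field and its positive projector are
$$W_\gamma=\rho_\gamma*\frac1{|x|}-\frac{\gamma(x,y)}{|x-y|}\ge0,\qquad
P_\gamma=\one(h+\alpha W_\gamma>0).$$
Let $\cK=\{0\le\gamma\le1:\ \tr\gamma\le N,\ T(\gamma)\le Z^{1/3}\log Z\}$.
We define the DF ground state energy and Mittleman's max-min level by
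$$E^{DF}=\inf_{\gamma\in\cK,\ P_\gamma\gamma=\gamma}\cE(\gamma),\qquad
e^{M}=\sup_{\gamma'\in\cK}\ \inf_{\gamma\in\cK,\ P_{\gamma'}\gamma=\gamma}
\cE(\gamma).$$

\step{Remark} Without the bound on $T$, this is S\'er\'e's definition of
$E^{DF}$. The bound allows us to treat all $\nu<1$ at once. For $\nu\le1/7$
it does not change the infimum. Indeed, by \cite[Theorem 1.2]{Se} the
unrestricted problem then has a minimizer $\gamma$, whose orbitals $\psi$
are eigenvectors of $h+\alpha W_\gamma$ with eigenvalues $\lambda\in(0,1]$.
Hardy's inequality and $W_\gamma\ge0$ give
$$\|p\psi\|^2=\|(\lambda-V-\alpha W_\gamma)\psi\|^2-1
\le2\av{\psi,|V|\psi}+16\nu^2\|p\psi\|^2 .$$
With (\ref{LT}) below, this implies $T(\gamma)\le CZ^{1/3}$.

\step{The QED energy} Fix a smooth radial function $0\le\chi\le1$, equal to
$1$ on $|x|\le1$ and to $0$ on $|x|\ge2$. On $\ell^2(a\mathbb Z^3,\C^4)$ we
use the Dirac operator with symbol
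$$D_a(p)=\chi(ap)\,\boldsymbol\alpha\cdot p
+\beta\Big(1+\frac{1-\chi(ap)}a\Big),\qquad p\in[-\pi/a,\pi/a]^3 .$$
It equals $D(p)$ for $|p|\le1/a$. Thanks to the Wilson-type mass term,
$\omega(p)=|D_a(p)|$ is comparable to $1+|p|$, uniformly in $a\le1$.

Let $\Lambda^\pm=\one(\pm D_a>0)$. Consider the corresponding
electron-positron Fock space \cite[Ch.~10]{Th}, with vacuum $\Omega$, field
$\psi_x$, electron and positron numbers $\cN_\pm$, and $\cN=\cN_++\cN_-$.
Colons denote normal ordering, and $\widehat F=\wick{\psi^*F\psi}$ is the
second quantization of a one-body operator $F$. The Hamiltonian is the
lattice version of that of \cite{CI,BBHS}:
$$\HH=\HH_0+\widehat{gV}+\alpha\WW,\qquad \HH_0=\widehat{D_a},$$
$$\WW=\frac12\sum_{x,y}g(x)g(y)v(x-y)\,
\wick{(\psi_x^*\psi_x)(\psi_y^*\psi_y)}\,.$$
Here $g(x)=\chi(x/L)$, $v(x)=1/|x|$ for $x\ne0$, and $v(0)=v_0/a$ with $v_0$
a large enough fixed constant. The operator $\HH$ is a bounded perturbation
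of $\HH_0\ge0$ and commutes with the charge $\cN_+-\cN_-$. Let $E^{QED}(N)$
be the bottom of its spectrum in the sector of charge $N$.

\begin{theorem}\label{main}
Let $0<\nu<1$, $K\ge2$ and $\delta=1/14000$. There is $\varepsilon_0>0$,
depending only on $K$, such that for each $0<\varepsilon\le\varepsilon_0$
there are $C$ and $Z_0$ with
$$\big|E^{QED}(N)-E^{QED}(0)-N-E^{DF}\big|\le C\,Z^{-1/3-\delta}$$
whenever $Z\ge Z_0$, $0\le N\le Z$, $a=Z^{-\varepsilon}$ and
$Z^2\le L\le Z^K$. The same bound holds with $e^M$ in place of $E^{DF}$.
\end{theorem}

We have not tried to optimize $\delta$. From now on $a$ and $L$ are as in
the theorem. We write $A\lesssim B$ for $A\le CB$, and $A\prec B$ for
$A\le Ca^{-C'}B$. The constant $C$ may depend on all the fixed data,
including $\varepsilon$, but not on $Z,N,L$. The exponent $C'$ does
\emph{not} depend on $\varepsilon$, so $a^{-C'}$ is an arbitrarily small
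power of $Z$ when $\varepsilon_0$ is small. The symbols $O$ and $O_\prec$
have the corresponding meanings. Note that $\log L\prec1$.

\medskip
We use a smooth form of the Fefferman-de la Llave decomposition \cite{FL}.
Fix a nonzero smooth radial function $0\le b\le1$ supported in the open unit
ball. For $\theta=(z,r)\in\R^3\times(0,\infty)$ set
$b_\theta(x)=b((x-z)/r)$. By scaling, a suitable multiple $d\theta$ of
$r^{-5}dz\,dr$ satisfies
$$\int b_\theta(x)b_\theta(y)\,d\theta=|x-y|^{-1}.$$
Radii $r\le a/2$ do not contribute when $x\neq y$ are lattice points. So
restricting the integral to $r\ge r_a$ gives $v(x-y)$, where $r_a\le a/2$ is
a fixed multiple of $a$. With $f_\theta=gb_\theta$ we thus have
$$\WW=\frac12\int\wick{\widehat{f_\theta}^{\,2}}\,d\theta .$$
Whenever lattice operators are involved, $\theta$ runs over $r\ge r_a$,
$|z|\le2L+r$. We split
$$\widehat{f_\theta}=R_\theta+B_\theta+B_\theta^*,\qquad
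R_\theta=\widehat{F_\theta},\quad
F_\theta=\Lambda^+f_\theta\Lambda^++\Lambda^-f_\theta\Lambda^-,$$
where $B_\theta$ annihilates a pair. Our second main result extracts the
energy of the sea, with an error that does not grow with the volume.

\begin{theorem}\label{dress}
There are a number $E_0$ and a unitary operator $\cU$, which preserves the
charge and the domain of $\cN$, with the following property. Given a real
function $m\in L^2(d\theta)$, set
$$\varphi=\alpha\int m_\theta f_\theta\,d\theta,\qquad
\Theta=\int(R_\theta-m_\theta)^2d\theta,$$
$$\HH(m)=\HH_0+\widehat{gV}+\widehat\varphi
-\frac\alpha2\int m_\theta^2\,d\theta+\frac\alpha2\,\wick\Theta\,.$$
Then
$$\pm\big(\cU^*\HH\,\cU-E_0-\HH(m)\big)\prec
\alpha^{1/2}\big(1+\cN_-+\alpha\cN+\alpha\Theta\big)
+\alpha^2\int m_\theta^2\,d\theta .$$
\end{theorem}

Both models will be compared with the same reference energy. On the set
$\cS=\{0\le\gamma\le P:\ \tr\gamma\le N\}$ consider the convex functional
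$$\mathcal R(\gamma)=\tr\big((h-1)\gamma\big)
+\frac\alpha2\int_{r\ge1}(\tr f_\theta\gamma)^2\,d\theta .$$
The set $\cS$ is weak-$*$ compact in the trace class. The functional is
lower semicontinuous, since the negative part of $P(h-1)$ is compact. So it
has a minimizer $\gamma_0$. Averaging over the action of $SU(2)$, we may
assume that its density $\rho_0$ is radial. We put
$$E_*=\mathcal R(\gamma_0)-\frac\alpha2X(\gamma_0).$$

\begin{proposition}\label{pDF}
Both $E^{DF}$ and $e^M$ equal $E_*+O(Z^{-1/3-\delta})$. Moreover, if $N=Z$,
every $\gamma\in\cK$ with $P_\gamma\gamma=\gamma$ and
$\cE(\gamma)\le E^{DF}+1$ has exchange energy
$\alpha X(\gamma)\gtrsim Z^{-1/3}$.
\end{proposition}

\begin{proposition}\label{pQED}
There is a number $E_{\rm vac}$, independent of $N$, such that
$E^{QED}(N)=E_{\rm vac}+N+E_*+O(Z^{-1/3-\delta})$.
\end{proposition}

\step{Proof of Theorem \ref{main}} For $N=0$ we have $E_*=0$. Subtract this
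case of Proposition \ref{pQED} from the general one, and apply Proposition
\ref{pDF}. \hfill$\Box$

\sect{3 - The reference state}

Let $0\le\gamma\le1$ and $\tr\gamma\le Z$. The Lieb-Thirring inequality
$\|\rho_\gamma\|_{5/3}\lesssim T(\gamma)^{3/5}$ and H\"older's inequality give
\begin{equation}\label{LT}
\int|V|\rho_\gamma\lesssim Z^{1/6}T(\gamma)^{1/2},\qquad
\int V^2\rho_\gamma\lesssim T(\gamma)^{3/5}.
\end{equation}
Call a density $\rho\ge0$ \emph{regular} if $\int\rho\le Z$ and
$\|\rho\|_{5/3}\lesssim Z^{1/5}$. With $U_\rho=\alpha\rho*|x|^{-1}$,
H\"older's inequality shows that a regular density satisfies
\begin{equation}\label{reg}
\begin{gathered}
\int_{|x-y|<r}\frac{\rho(y)\,dy}{|x-y|}\lesssim(Zr)^{1/5},\qquad
\|U_\rho\|_\infty\lesssim Z^{-2/3},\\
|U_\rho(x)-U_\rho(y)|\lesssim Z^{-4/5}|x-y|^{1/5}.
\end{gathered}
\end{equation}

Except in \S5, we take $m_\theta=\tr f_\theta\gamma_0$ for $r\ge1$ and
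$m_\theta=0$ for $r<1$. Then
$\varphi=\alpha\int m_\theta f_\theta\,d\theta\ge0$, and $\varphi$ and each
of its derivatives are $O(1)$. Let
$$A=P(h+\varphi-1)P,\qquad E_A=\tr A\gamma_0 .$$
Spectral projectors of $A$ are taken inside the range of $P$. The
first-order condition for $\gamma_0$ says that $\tr A\gamma\ge E_A$ on $\cS$.
Note also that
\begin{equation}\label{Estar}
E_*=E_A-\frac\alpha2\int m_\theta^2\,d\theta-\frac\alpha2X(\gamma_0).
\end{equation}

\begin{lemma}\label{ref}
Let $s=1/140$.

\noindent (i) We have $\gamma_0\le\one(A\le0)$,
$T(\gamma_0)\lesssim Z^{1/3}$, $\|\varphi\|_\infty\lesssim Z^{-2/3}$ and
$$\int m_\theta^2\,d\theta\lesssim Z^{4/3},\qquad
0\le I(\rho_0,\rho_0)-\int m_\theta^2\,d\theta\lesssim Z^{2/5}.$$
(ii) We have $\|\gamma_0\|_2^2\ge N-CZ^{1-s}$. If $\gamma\in\cS$ and
$\tr A\gamma\le E_A+Z^{1/4}$, then
$$\tr\big(\min(p^2,1)\gamma\big)\lesssim Z^{1/3},\qquad
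\|\gamma-\gamma_0\|_2^2\lesssim Z^{1-s}.$$
(iii) If $N=Z$ and $\|\gamma-\gamma_0\|_2^2\lesssim Z^{1-s}$, then
$X(\gamma)\gtrsim Z^{2/3}$.
\end{lemma}

\noindent{\bf Proof}. We use the coherent state method of \cite{Li}.

\step{Step 1} \emph{A priori bounds.} Compressing $\gamma\in\cS$ to the
negative spectral subspace of $A$ gives another element of $\cS$. Hence
$\tr A_+\gamma\le\tr A\gamma-E_A$, and in particular
$\gamma_0\le\one(A\le0)$. In (ii), it follows that
$\tr\one(A>1)\gamma\le Z^{1/4}$. So we may compress $\gamma$ by
$\one(A\le1)$ and assume $\gamma\le\one(A\le1)$. Then $T(\gamma)$ is finite,
and $\tr A^2\gamma\lesssim Z^{1/4}$ by (\ref{levels}).

From $p^2=(D-1)^2+2(D-1)$ we get
$$T(\gamma)\lesssim Z^{1/4}+\tr\varphi^2\gamma+\int|V|\rho_\gamma .$$
By (\ref{levels}) and $\mathcal R(\gamma_0)\le0$, we have
$\tr\varphi^2\gamma_0\lesssim\tr\varphi\gamma_0
=\alpha\int m_\theta^2d\theta\lesssim Z^{1/3}$. Thus (\ref{LT}) gives
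$T(\gamma_0)\lesssim Z^{1/3}$, and $\rho_0$ is regular.

The radii $r<1$ contribute $O(Z^{-4/5})$ to $U_{\rho_0}$, by (\ref{reg}).
They contribute $O(\|\rho_0\|_{5/3}^2)=O(Z^{2/5})$ to $I(\rho_0,\rho_0)$, by
Young's inequality. By Newton's theorem, the cut-off $g$ changes these two
quantities by at most $2\alpha N/L$ and $2N^2/L$. This proves (i), and also
\begin{equation}\label{phiU}
\|\varphi-U_{\rho_0}\|_\infty\lesssim Z^{-4/5}.
\end{equation}
Returning to $\gamma$, we now obtain
\begin{equation}\label{apriori}
T(\gamma)\lesssim Z^{1/3},\qquad \tr(D-1)^2\gamma\lesssim Z^{1/4}.
\end{equation}

\step{Step 2} \emph{A lower bound on $\tr A\gamma$.} For a spinor
$\psi=(\psi_1,\psi_2)$, the lower component of $(D-1)\psi$ is
$\zeta=\sigma\cdot p\,\psi_1-2\psi_2$, and
$$\av{\psi,(D-1)\psi}=\tfrac12\|p\psi_1\|^2-\tfrac12\|\zeta\|^2 .$$
Let $\gamma_1,\gamma_2$ be the diagonal blocks of $\gamma$. By
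(\ref{apriori}), $\tr\gamma_2\lesssim Z^{1/3}$. So
$\int|V|\rho_{\gamma_2}\lesssim Z^{4/15}$ by (\ref{LT}) and Cauchy-Schwarz,
and
$$\tr A\gamma\ge\tfrac12T(\gamma_1)+\int(V+\varphi)\rho_{\gamma_1}
-CZ^{4/15}.$$

Let $\eta$ be the $L^2$-normalized multiple of $b(x/Z^{1/2})$. We use the
coherent states $e^{i\xi\cdot y}\eta(y-x)$, with two spin directions.
Phase space integrals include the spin sum and the factor $(2\pi)^{-3}$. Let
$w\in[0,1]$ be the expectation of $\gamma_1$ in these states. Its spatial
density is $\rho_w=\rho_{\gamma_1}*\eta^2$, and
$\int\xi^2w=T(\gamma_1)+O(1)$.

Put $U=-\nu/|x|+U_{\rho_0}$. For regular $\rho$, Newton's theorem,
(\ref{reg}) and (\ref{phiU}) give
\begin{equation}\label{smear}
\Big|\int(V+\varphi-U)\rho\Big|+\Big|\int U(\rho-\rho*\eta^2)\Big|
\lesssim Z^{3/10}.
\end{equation}
Therefore
\begin{equation}\label{sclow}
\tr A\gamma\ge\int(\xi^2/2+U)\,w-CZ^{3/10}.
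\end{equation}

\step{Step 3} \emph{An upper bound on $E_A$.} We recall from Thomas-Fermi
theory \cite{Li} that for $0<N\le Z$ there are a regular density $\rho_*$ of
mass $N$ and a number $\mu\ge0$ with the following properties. If
$\Phi=\nu/|x|-U_{\rho_*}-\mu$, then $w_*=\one(\xi^2/2<\Phi(x))$ has spatial
density $\rho_*$, and
\begin{equation}\label{somm}
\Phi_+(x)\lesssim\min(|x|^{-1},Z^2|x|^{-4}).
\end{equation}
Let $G$ and $G'$ be the superpositions of the coherent state projectors with
weights $w_*$ and $w_*\one(|x|>1)$. We view them as acting on upper
components. Then $0\le G'\le G\le1$, $\tr G=N$, $T(G')\lesssim Z^{1/3}$ and
$\tr p^4G'\lesssim1$.

The free Foldy-Wouthuysen unitary $u$ commutes with $p$, conjugates
$\beta\sqrt{1+p^2}$ to $D$, and satisfies $\|(u-1)\psi\|\le\|p\psi\|$. For
$\tilde\gamma=uG'u^*$, (\ref{LT}) and Cauchy-Schwarz give
$\tr(h-1)^2\tilde\gamma\lesssim Z^{1/5}$ and
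$$\tr(h+\varphi-1)\tilde\gamma\le\tfrac12T(G')
+\int(V+\varphi)\rho_{G'}+CZ^{4/15}.$$
Now $P(h-1)P\le(h-1)+(h-1)^2$ and $1-P\le(h-1)^2$. So replacing
$\tilde\gamma$ by $P\tilde\gamma P\in\cS$ raises the left side by at most
$CZ^{1/5}$. The region $|x|\le1$ contributes $O(1)$ to the classical energy.
With (\ref{smear}) we find
\begin{equation}\label{scup}
E_A\le\int(\xi^2/2+U)\,w_*+CZ^{3/10}.
\end{equation}

\step{Step 4} \emph{Conclusion.} Subtract (\ref{scup}) from (\ref{sclow}).
Since $\int w\le N$, we get
\begin{equation}\label{bath}
\int|\xi^2/2-\Phi|\,|w-w_*|+\alpha I(\rho_0-\rho_*,\rho_w-\rho_*)
\lesssim Z^{3/10}.
\end{equation}
When $\gamma=\gamma_0$, (\ref{reg}) allows us to replace $\rho_w$ by $\rho_0$
here. Thus $\alpha I(\rho_0-\rho_*,\rho_0-\rho_*)\lesssim Z^{3/10}$. Regular
densities have $\alpha I(\rho,\rho)\lesssim Z^{1/3}$. So for general $\gamma$
the second term in (\ref{bath}) is $O(Z^{19/60})$, by Cauchy-Schwarz.

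By (\ref{somm}), the set $\{-\Delta<\xi^2/2-\Phi<0\}$ has measure at most
$C\int\min(\Delta\Phi_+^{1/2},\Phi_+^{3/2})\lesssim Z^{3/2}\Delta^{3/4}$.
With $\Delta=Z^{-2/3-1/105}$,
$$N-\tr\gamma G=\int w_*(1-w)\lesssim
Z^{19/60}\Delta^{-1}+Z^{3/2}\Delta^{3/4}\lesssim Z^{1-s}.$$
This holds for $\gamma_0$ too. Assertion (ii) follows from
$\|\gamma-G\|_2^2\le2(N-\tr\gamma G)$ and
$\|\gamma_0\|_2^2\ge2\tr\gamma_0G-N$.

Finally, $G(x,y)=\int\eta(x-z)\eta(y-z)k_z(x-y)\,dz$, where $k_z$ is the
Fourier transform of a ball and $|k_z(x)|^2\lesssim\Phi_+(z)|x|^{-4}$. By
Cauchy-Schwarz and (\ref{somm}),
$\iint_{|x-y|>R}|G|^2\lesssim Z^{4/3}/R$. Take for $R$ a large multiple of
$Z^{1/3}$. In case (iii) we get $\iint_{|x-y|\le R}|\gamma|^2\ge Z/2$, so
$X(\gamma)\ge Z/2R$. \hfill$\Box$

\sect{4 - The Dirac-Fock energy}

As in \cite{FLT}, we compare the self-consistent projector with $P$. We
repeatedly use Kato's formula, for an operator $k$ with a gap at $0$:
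\begin{equation}\label{kato}
\one(k>0)=\frac12+\frac1{2\pi}\int_\R(k+it)^{-1}dt .
\end{equation}

\noindent{\bf Proof of Proposition \ref{pDF}}.

\step{Step 1} For self-adjoint $Y$ with $\|Y\|\le Z^{-1/2}$, let
$P(Y)=\one(h+Y>0)$. By (\ref{kato}), $P(Y)$ is Lipschitz in $Y$. It equals
$P$ when $Y$ commutes with $P$. Moreover
$h(P(Y)-P)=(P(Y)-P)h+[P(Y),Y]$. Hence
\begin{equation}\label{PY}
\|P(Y)-P\|\lesssim\|[P,Y]\|,\qquad
\|(P(Y)-P)\psi\|_{H^1}\lesssim\|Y\|\,\|\psi\|_{H^1}.
\end{equation}
We claim that, for $\gamma\in\cK$,
\begin{equation}\label{Wb}
\|\alpha W_\gamma\|\lesssim Z^{-2/3}\log Z,\qquad
\|[P,\alpha W_\gamma]\|\lesssim Z^{-4/5}\log Z .
\end{equation}
The first bound follows as in (\ref{reg}). For the second, write
$$W_\gamma=\int\big(\tr(b_\theta\gamma)\,b_\theta
-b_\theta\gamma b_\theta\big)\,d\theta,\qquad
0\le b_\theta\gamma b_\theta\le\tr(b_\theta\gamma)\,b_\theta .$$
The part $r<1$ has norm $O(\|\rho_\gamma\|_{5/3})$, and
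$\int_{r\ge1}b_\theta\gamma b_\theta\,d\theta$ has norm $O(1)$. What remains
is a function $f$ with
$|\nabla f|\lesssim\rho_\gamma*(1+|x|)^{-2}\lesssim\|\rho_\gamma\|_{5/3}$.
By (\ref{kato}), $\|[P,f]\|\lesssim\|\nabla f\|_\infty$. This proves
(\ref{Wb}).

\step{Step 2} Let $\gamma,\gamma'\in\cK$ and $\Delta=P_{\gamma'}-P$. By
Step 1,
$$\|\Delta\gamma^{1/2}\|_2\lesssim Z^{-3/10}\log Z,\qquad
\|D\Delta\gamma^{1/2}\|_2\lesssim Z^{-1/6}\log Z .$$
We consider two cases. If $P_{\gamma'}\gamma=\gamma$, put
$\tilde\gamma=P\gamma P$ and $k=h-1$. If $P\gamma=\gamma$, put
$\tilde\gamma=P_{\gamma'}\gamma P_{\gamma'}$ and $k=h+\alpha W_{\gamma'}-1$.
In both cases $T(\tilde\gamma)^{1/2}\le T(\gamma)^{1/2}+1$,
$\|\gamma-\tilde\gamma\|_1\lesssim Z^{1/5}\log Z$, and
$$\tr k(\gamma-\tilde\gamma)=\tr(\gamma^{1/2}\Delta k\Delta\gamma^{1/2})
=O(Z^{-7/15}\log^2Z).$$
Since $\cE(\gamma)-\cE(\tilde\gamma)
=\tr(h-1+\frac\alpha2W_{\gamma+\tilde\gamma})(\gamma-\tilde\gamma)$, we
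conclude that
\begin{equation}\label{change}
|\cE(\gamma)-\cE(\tilde\gamma)|\lesssim Z^{-7/15}\log^2Z .
\end{equation}

\step{Step 3} \emph{Lower bounds.} In the first case $\tilde\gamma\in\cS$.
For $\rho=\rho_{\tilde\gamma}$ we have
$I(\rho,\rho)\ge\int(2m_\theta\tr f_\theta\tilde\gamma-m_\theta^2)d\theta$.
So (\ref{Estar}) gives
$$\cE(\tilde\gamma)\ge E_*+(\tr A\tilde\gamma-E_A)
-\frac\alpha2\big(X(\tilde\gamma)-X(\gamma_0)\big).$$
By Hardy's inequality, $X(Y)\le2\|Y\|_2\|pY\|_2$. In particular
$X(\gamma_0)\lesssim Z^{2/3}$ and $X(\tilde\gamma)\lesssim Z^{2/3}\log Z$. If
$\tr A\tilde\gamma-E_A>Z^{1/4}$, then $\cE(\tilde\gamma)\ge E_*+2$.
Otherwise Lemma \ref{ref} gives
$X(\tilde\gamma-\gamma_0)\lesssim Z^{2/3-s/2}\log Z$. As $X^{1/2}$ is a norm,
we obtain in all cases
$$\cE(\gamma)\ge E_*-CZ^{-1/3-s/5}.$$
This is the lower bound on $E^{DF}$ and $e^M$.

\step{Step 4} \emph{Upper bounds.} By Lemma \ref{ref},
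$\cE(\gamma_0)=E_*+O(Z^{-3/5})$. By (\ref{change}), for each $\gamma'\in\cK$
the state $P_{\gamma'}\gamma_0P_{\gamma'}\in\cK$ has energy
$E_*+O(Z^{-2/5})$. This is the upper bound on $e^M$. For $E^{DF}$ it remains
to find $\gamma'\in\cK$ with $\gamma'=P_{\gamma'}\gamma_0P_{\gamma'}$. We use
a variant of the iteration of \cite{Se}.

For $\|Y\|\le Z^{-1/2}$ let $\Gamma_Y=P(Y)\gamma_0^{1/2}$. By (\ref{PY}),
$\|p\Gamma_Y\|_2\lesssim Z^{1/6}$. So
$Y\mapsto\alpha W_{\Gamma_Y\Gamma_Y^*}$ maps the ball $\|Y\|\le Z^{-1/2}$
into itself. Hardy's inequality gives
$\|W_{\Gamma\Gamma'^*}\|\le4\|\Gamma\|_2\|p\Gamma'\|_2$, and
$\|\Gamma_Y-\Gamma_{Y'}\|_2\lesssim Z^{1/2}\|Y-Y'\|$. The map therefore has
Lipschitz constant $O(Z^{-1/3})$. Its fixed point $Y$ gives
$\gamma'=\Gamma_Y\Gamma_Y^*$.

Finally, a state $\gamma$ as in the last assertion falls under the second
alternative of Step 3. So $\|\gamma-\gamma_0\|_2^2\lesssim Z^{1-s}$, and
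Lemma \ref{ref} (iii) applies. \hfill$\Box$

\sect{5 - Dressing the Dirac sea}

Let $\mu(p)\ge1$ be the coefficient of $\beta$ in $D_a(p)$. The matrix
$u=(\omega+D_a\beta)/\sqrt{2\omega(\omega+\mu)}$ is unitary, and
$u^*D_au=\beta\omega$. The symbols $D_a,\omega,u,\Lambda^\pm$ are smooth and
periodic, and each of their derivatives is bounded by a power of $1/a$. So
their convolution kernels $k$ satisfy
\begin{equation}\label{mom}
\sum_x(1+|x|)^j|k(x)|\prec1\qquad\hbox{for each }j .
\end{equation}
The components of $u^*\psi$ are two electron annihilators and two positron
creators. We denote the annihilators by $c_i$. The index $i$ consists of a
site $x_i$, a spin, and a charge $e_i=\pm1$. Set
$$q_\theta=\sum_ie_if_\theta(x_i)\,c_i^*c_i .$$

Let $\ell=\min(\max(r,1),L)$, and let $\Sigma_\theta$ be the set of sites
where $f_\theta\ne0$. Directly from the definitions,
\begin{equation}\label{geo}
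{\rm Lip}f_\theta\prec\frac1\ell,\quad\#\Sigma_\theta\prec\ell^3,\quad
\sup_x\int\ell\,\one(x\in\Sigma_\theta)\,d\theta\prec1,\quad
\int\ell^4d\theta\prec L^3 .
\end{equation}
The last two bounds use $\log L\prec1$.

To a monomial $M=c^*_{i_1}\cdots c^*_{i_k}c_{j_1}\cdots c_{j_l}$ we associate
the signed measure
$\sigma_M=\sum e_{i_n}\delta_{x_{i_n}}-\sum e_{j_n}\delta_{x_{j_n}}$. We only
consider monomials for which $\sigma_M$ has total mass zero. They have even
degree. Their \emph{transport cost} is
$$w(M)=\sup\{\sigma_M(f):\ {\rm Lip}f\le1\}.$$
The reason for this definition is the identity
\begin{equation}\label{qM}
[q_\theta,M]=\sigma_M(f_\theta)\,M .
\end{equation}
A \emph{polynomial} is a sum $Y=\sum y_MM$ of linearly independent such
monomials, with degree bounded independently of $Z$. Put
$$|Y|_j=\sum_M|y_M|(1+w(M))^j,\qquad
|Y|_j(i)=\sum_{M\ni i}|y_M|(1+w(M))^j,$$
where $M\ni i$ means that $M$ contains the index $i$. Clearly
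$\|Y\|\le|Y|_0$.

\begin{definition}
A polynomial $Y$ is {\rm local} if, for each $j$,
$$\sup_i|Y|_j(i)\prec1,\qquad|Y|_j\prec L^3 .$$
A measurable family of polynomials $d_\theta$ is {\rm dipolar} if, for each
$j$,
$$|d_\theta|_j\prec\ell^2,\qquad
\sup_i\int\ell^2\,|d_\theta|_j(i)\,d\theta\prec1 .$$
\end{definition}

The constants may depend on $j$. Only finitely many values of $j$, depending
on $K$, will be needed. Both classes are stable under taking adjoints and
under deleting monomials.

\begin{lemma}\label{alg}
Let $Y,Y'$ be local and $d,d'$ dipolar.

\noindent (a) $[Y',Y]$ and $[\HH_0,Y]$ are local.

\noindent (b) $[d_\theta,Y]$ and $[q_\theta,Y]$ are dipolar.

\noindent (c) $\int d_\theta d'_\theta\,d\theta$ and
$\int[q_\theta,d_\theta]\,d\theta$ are local.

\noindent (d) $\widehat{f_\theta}-q_\theta$ is dipolar, and
$\WW-\frac12\int\widehat{f_\theta}^{\,2}d\theta$ is local.

\noindent (e) If $Y$ contains only creators and no constant term, then
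$Y=[\HH_0,Y'']$ for a local $Y''$ of the same kind.
\end{lemma}

\noindent{\bf Proof}. Normal ordering a product $MM'$ produces a bounded
number of monomials. Their indices are among those of $M$ and $M'$, and their
measure is $\sigma_M+\sigma_{M'}$. Their cost is thus at most $w(M)+w(M')$.
Also, $[M,M']=0$ unless $M$ and $M'$ share an index. For any polynomial
$Y_1$, it follows that
\begin{equation}\label{comm}
\begin{gathered}
|[Y_1,Y]|_j\prec|Y_1|_j,\\
|[Y_1,Y]|_j(i)\prec|Y_1|_j(i)+\sum_{i'}k(i,i')\,|Y_1|_j(i').
\end{gathered}
\end{equation}
Here $k(i,i')=\sum_{M\ni i,i'}|y_M|(1+w(M))^j$, so
$\sum_{i'}k(i,i')\prec1$. We only used $\sup_i|Y|_j(i)\prec1$, which also
holds for $\HH_0$ by (\ref{mom}). This proves (a) and the first part of (b).

The factor $\sigma_M(f_\theta)$ in (\ref{qM}) is $O_\prec(w(M)/\ell)$, and it
vanishes unless $M$ has an index located in $\Sigma_\theta$. By (\ref{geo}),
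$$|[q_\theta,Y]|_j\prec\ell^2\sup_i|Y|_{j+1}(i),\qquad
\int\ell^2|[q_\theta,Y]|_j(i)\,d\theta\prec|Y|_{j+1}(i).$$
This completes (b).

For (c), use $|dd'|_j\lesssim|d|_j|d'|_j$ and
$$|dd'|_j(i)\lesssim|d|_j(i)\,|d'|_j+|d|_j\,|d'|_j(i)$$
in the first integral. In the second, use (\ref{qM}),
$|\sigma_M(f_\theta)|\lesssim1$ and $\ell\ge1$. In both cases the bound by
$L^3$ comes from (\ref{geo}).

For (d), the coefficients of $d_\theta=\widehat{f_\theta}-q_\theta$ are, up
to signs, the entries of
$$(u^*f_\theta u-f_\theta)(x,y)=
\sum_{x'}u(x'-x)^*\big(f_\theta(x')-f_\theta(x)\big)u(x'-y).$$
The difference in the middle is $O_\prec(|x-x'|/\ell)$, and it vanishes
unless $x$ or $x'$ lies in $\Sigma_\theta$. A quadratic monomial at $x,y$ has
cost $|x-y|$. So $d_\theta$ is dipolar by (\ref{mom}) and (\ref{geo}). Next,
$\widehat{f_\theta}^{\,2}-\wick{\widehat{f_\theta}^{\,2}}$ is the sum of the
contractions in $(q_\theta+d_\theta)^2$. Those of $q_\theta^2$ give
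$\sum f_\theta(x_i)^2c_i^*c_i$, whose integral is local. Those of
$q_\theta d_\theta$ and $d_\theta q_\theta$ multiply each monomial of
$d_\theta$ by a bounded number. These, and the contractions of $d_\theta^2$,
are estimated as in (c).

For (e), represent the part of $Y$ of degree $k$ by an antisymmetric kernel.
Commutation with $\HH_0$ multiplies its Fourier transform by
$\omega(p_1)+\dots+\omega(p_k)\ge1$. The reciprocal of this symbol is smooth
and periodic, and its kernel satisfies (\ref{mom}) in $3k$ variables. Moving
the sites of a monomial by $y_1,\dots,y_k$ changes its cost by at most
$\sum|y_n|$. So convolution with this kernel preserves locality.
\hfill$\Box$

\medskip
We also need bounds in terms of the number operator. If $M$ contains $c_i^*$
and $c_j$, then $|\av{\Psi,M\Psi}|\le\|c_i\Psi\|\,\|c_j\Psi\|$. Hence
\begin{equation}\label{mixed}
\pm Y\prec\cN
\end{equation}
for a self-adjoint local $Y$ in which every monomial has both a creator and
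an annihilator. Call a dipolar family \emph{annihilating} if each of its
monomials has an annihilator. Cauchy-Schwarz then gives
$\|d_\theta\Psi\|^2\le|d_\theta|_0\sum_i|d_\theta|_0(i)\|c_i\Psi\|^2$. For
$B_\theta$ we may always select the positron annihilator. Thus
\begin{equation}\label{ann}
\int d_\theta^*d_\theta\,d\theta\prec\cN\quad(d\hbox{ annihilating}),\qquad
\int B_\theta^*B_\theta\,d\theta\prec\cN_- .
\end{equation}

Finally, the coefficient of $\boldsymbol\alpha$ in $D_a(p)$ is odd and that of
$\beta$ is even. So charge conjugation is defined as in
\cite[Ch.~10]{Th}. It is a unitary operator that fixes $\Omega$, maps
creators to creators, and changes the sign of $\widehat f$ for real functions
$f$. It commutes with $\HH_0$ and $\WW$.

\medskip
\noindent{\bf Proof of Theorem \ref{dress}}.

\step{Step 1} \emph{The expansion.} Fix an integer $n\ge4K+1$. We take
$\cU=e^S$ with $S=\sum_{j=1}^n\alpha^jS_j$, where the $S_j$ will be local,
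skew-adjoint and invariant under charge conjugation. Then $\cU$ preserves the
charge. It preserves the domain of $\cN$ because $[\cN,S]$ is bounded.

Since $e^{tS}$ is unitary, the remainder in the commutator expansion of
$\cU^*Y\cU$ is bounded by the norm of the first omitted commutator. Lemma
\ref{alg} therefore gives, in operator norm,
\begin{equation}\label{Uf}
\cU^*\widehat{f_\theta}\,\cU=q_\theta+\sum_{j=0}^n\alpha^jd^j_\theta
+O_\prec(\alpha^{n+1}\ell^2).
\end{equation}
Here $d^0_\theta=\widehat{f_\theta}-q_\theta$. Each $d^j$ is dipolar and
self-adjoint, and depends only on $S_1,\dots,S_j$. For $j\ge1$ it is odd under
charge conjugation, so it has no constant term.

We square (\ref{Uf}) and integrate, using $\|q_\theta\|\prec\ell^3$ and
$\int\ell^5d\theta\prec L^4$. By Lemma \ref{alg},
$$\cU^*(\HH_0+\alpha\WW)\,\cU=\HH_0+\sum_{j=1}^n\alpha^jH_j
+O_\prec(\alpha^{n+1}L^4),$$
where $H_1=[\HH_0,S_1]+\WW$ and, for $j\ge2$,
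$$H_j=[\HH_0,S_j]+\frac12\int\big(q_\theta d^{j-1}_\theta
+d^{j-1}_\theta q_\theta\big)d\theta+\hbox{a local polynomial}.$$
The operator $H_j-[\HH_0,S_j]$ is a combination of iterated commutators of
$\HH_0$ and $\WW$ with $S_1,\dots,S_{j-1}$. By the choice of $n$, the
remainder is $O_\prec(\alpha^2)$.

\step{Step 2} \emph{The choice of $S_j$.} Normal ordering gives
$$\WW=\int\Big(\tfrac12\wick{R_\theta^2}+R_\theta B_\theta+B_\theta^*R_\theta
+B_\theta^*B_\theta\Big)d\theta+Y_1+Y_1^*,$$
where $Y_1=\frac12\int(B_\theta^*)^2d\theta$ is local.

For $j\ge2$, write $d^{j-1}=d^a+(d^a)^*+d^{\rm mix}$, where $d^a$ collects the
monomials without creators and $(d^a)^*$ those without annihilators. The
family $k^j=d^a+\frac12d^{\rm mix}$ is annihilating. Commute $d^a$ to the
right of $q_\theta$, and $(d^a)^*$ to its left. By Lemma \ref{alg} (c),
$$H_j=[\HH_0,S_j]+\int\big(q_\theta k^j_\theta+(k^j_\theta)^*q_\theta\big)
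d\theta+\epsilon_j+Y_j+Y_j^*+Y_j^{\rm mix}.$$
Here $\epsilon_j$ is a number, $Y_j$ is local and contains only creators, and
$Y_j^{\rm mix}$ is as in (\ref{mixed}).

For $j=1,\dots,n$ in turn, we solve $[\HH_0,X_j]=-Y_j$ by Lemma \ref{alg}
(e), and set $S_j=X_j-X_j^*$. This cancels $Y_j+Y_j^*$.

We must check that $S_j$ is invariant under charge conjugation. The vector
$Y_j\Omega$ is the component of $(H_j-[\HH_0,S_j])\Omega$ orthogonal to
$\Omega$. It is invariant by induction, and so is
$X_j\Omega=-\HH_0^{-1}Y_j\Omega$. Both $X_j$ and its charge conjugate commute
with all creators, so they are determined by their action on $\Omega$. Hence
they coincide.

\step{Step 3} \emph{The error terms.} Let $E_0=\sum_{j\ge2}\alpha^j\epsilon_j$.
We have shown that
\begin{align*}
\cU^*(\HH_0+\alpha\WW)\,\cU={}&E_0+\HH(m)-\widehat{gV}+O_\prec(\alpha^2)\\
&+\alpha\int\big((R_\theta-m_\theta)B_\theta+B_\theta^*(R_\theta-m_\theta)
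+B_\theta^*B_\theta\big)d\theta\\
&+\alpha^2\int(q_\theta k_\theta+k_\theta^*q_\theta)\,d\theta
+\alpha^2Y^{\rm mix},
\end{align*}
with $k$ annihilating and $\pm Y^{\rm mix}\prec\cN$. By Cauchy-Schwarz and
(\ref{ann}), the second line is bounded, with both signs, by
$O_\prec(\alpha^{3/2}\Theta+\alpha^{1/2}\cN_-)$. The family
$R_\theta-q_\theta$ is annihilating, so
$\int q_\theta^2d\theta\prec\Theta+\int m_\theta^2d\theta+\cN$. The third
line is therefore bounded by
$O_\prec(\alpha^2(\Theta+\int m_\theta^2d\theta+\cN))$.

\step{Step 4} \emph{The nuclear potential.} With
$\zeta_\theta=Z\int\mathfrak n\,b_\theta$ we have
$\int\zeta_\theta^2d\theta\lesssim Z^2$ and
$$gV=-\alpha\int_{r\ge1}\zeta_\theta f_\theta\,d\theta+V',$$
where $V'$ is bounded and supported in a fixed ball. By (\ref{comm}),
conjugation by $\cU$ changes $\widehat{V'}$ by $O_\prec(\alpha)$. In
(\ref{Uf}) we can write $\sum_{j\ge1}\alpha^jd^j=\alpha(k'+k'^*)$ with $k'$
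annihilating. Consequently
\begin{align*}
\pm\big(\cU^*\widehat{gV}\cU-\widehat{gV}\big)&\prec
\alpha+\alpha^{n+1}L^{3/2}+\alpha^2\int\big(\alpha^{1/2}\zeta_\theta^2
+\alpha^{-1/2}k_\theta'^*k'_\theta\big)d\theta\\
&\prec\alpha^{1/2}(1+\alpha\cN).
\end{align*}
Adding this to Step 3 proves the theorem. \hfill$\Box$

\sect{6 - One-body operators on the lattice}

We return to the functions $m$ and $\varphi$ of \S3, and put
$$h_a=D_a+gV,\qquad P_a=\one(h_a>0),\qquad A_a=P_a(h_a+\varphi-1)P_a .$$
Let $\Pi_a=\one(A_a\le1)$, taken inside the range of $P_a$. Let
$J:\ell^2\to L^2$ be the isometry that extends the Fourier transform by zero
outside $[-\pi/a,\pi/a]^3$. For a self-adjoint operator $Y$ on the lattice set
$$X_a(Y)=\int_{r\ge1}\tr(f_\theta Yf_\theta Y)\,d\theta .$$
Then $X_a^{1/2}$ is a seminorm, bounded by $C\|Y\|_2$.

\begin{lemma}\label{lat}
(i) The operators $D_a+tgV$, $0\le t\le1$, have no spectrum in a fixed
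neighborhood of $0$.

\noindent (ii) Let $0\le\gamma\le\Pi_a$ and $\tr\gamma\le N$. Then
$\gamma^c=PJ\gamma J^*P\in\cS$ satisfies
$$\|\gamma^c-J\gamma J^*\|_1+|\tr A\gamma^c-\tr A_a\gamma|\lesssim Z^{-1}.$$
(iii) The operator $\gamma_a=P_aJ^*\gamma_0JP_a$ satisfies
$$\|J\gamma_aJ^*-\gamma_0\|_1+|\tr A_a\gamma_a-E_A|\lesssim Z^{-1},$$
$$\int_{r\ge1}(\tr f_\theta\gamma_a-m_\theta)^2d\theta\lesssim1,\qquad
X_a(\gamma_a)=X(\gamma_0)+O(Z^{2/5}).$$
\end{lemma}

\noindent{\bf Proof}. Define $H^j$ on the lattice by the weight $(1+|p|)^j$.
This is equivalent to using difference quotients. Let $f$ be one of the
functions $gV$, $\varphi$, or $f_\theta$ with $r\ge1$. Each derivative of $f$
is $O(1)$, so $f$ is bounded on $H^j$, uniformly in $a$. By induction, the
$H^j$ norm is equivalent to $\|h_a^j\psi\|+\|\psi\|$. Hence $P_a$ is bounded
on $H^j$, and on its range the same equivalence holds for $A_a$. These facts
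also hold in the continuum. Thus $\Pi_a$ and $\one(A\le0)$ map $L^2$ boundedly
into every $H^j$.

Split $f=f_<+f_>$ with $f_<=\chi(2ap)f$. Then $\|f_>\|_\infty\lesssim a^j$
for each $j$. On lattice functions with momenta $|p|\le1/a$ we have exactly
$f_<J=Jf_<$ and $DJ=JD_a$. So, given $M$, the operators $fJ-Jf$ and $DJ-JD_a$
have norm $O(Z^{-M})$ from $H^j$ to $L^2$, when $j$ is large. Since
$|V-gV|\le1/L$, the operator $hJ-Jh_a$ is $O(Z^{-2})$ in the same sense.

Therefore $J$ maps approximate eigenvectors of $h_a$ with energy in $[-1,1]$
to approximate eigenvectors of $h$. The same is true with $tV$ in place of
$V$, which proves (i). By (\ref{kato}) and the resolvent identity,
$PJ-JP_a$ is now $O(Z^{-2})$ from $H^j$ to $L^2$. So is $AJ-JA_a$, after
increasing $j$. Summing over the eigenvectors of $\gamma$ gives (ii).

An eigenvector $\psi$ of $\gamma_0$ with nonzero eigenvalue satisfies
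$\|\psi-JJ^*\psi\|_{H^1}\lesssim Z^{-M}$, and $J^*\psi$ is bounded in $H^j$.
This gives the first line of (iii). It also shows that the matrix elements of
$f_\theta$ between such vectors change by $O(Z^{-M})$ when $J^*$ is applied.
The relevant $\theta$ with $r\ge1$ form a set of measure $O(L^3)$, so these
errors are negligible for large $M$. Next,
$|\gamma_0(x,y)|^2\le\rho_0(x)\rho_0(y)$ implies
$$0\le X(\gamma_0)-\int_{r\ge1}\tr(f_\theta\gamma_0f_\theta\gamma_0)d\theta
\le I(\rho_0,\rho_0)-\int m_\theta^2d\theta\lesssim Z^{2/5}.$$
This proves the second line of (iii) for $J^*\gamma_0J$. It carries over to
$\gamma_a$, because $\|\gamma_a-J^*\gamma_0J\|_1\lesssim Z^{-1}$ and
$\int_{r\ge1}|\tr f_\theta Y|^2d\theta\lesssim\|Y\|_1^2$. \hfill$\Box$

\begin{lemma}\label{pol}
The operator $Q_V=\Lambda^+-P_a$ is trace class, with trace zero, and
$$\|Q_V\|_{5/3}\prec1,\qquad\|[P_a,\varphi]\|_2\prec Z^{-1/3},\qquad
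|\tr\varphi Q_V|\prec Z^{-2/5}.$$
\end{lemma}

\noindent{\bf Proof}. The operator $gV$ has finite rank. By (\ref{kato}) and
Lemma \ref{lat} (i), $Q_{tV}$ is continuous in trace norm for $t\in[0,1]$.
Its trace is an integer, hence zero.

Let $\nabla f$ denote the differences of $f$ between neighboring sites.
Writing $D_a$ and $\Lambda^+$ as sums of translations, we get from (\ref{mom})
\begin{equation}\label{sch}
\|[D_a,f]\|_q+\|[\Lambda^+,f]\|_q\prec\|\nabla f\|_{\ell^q}.
\end{equation}
Split $gV=V_1+V_2$, with $V_1$ bounded and supported in a fixed ball,
$|V_2|\le1/2$ and $|\nabla V_2|\lesssim(1+|x|)^{-2}$. The operator
$D_a+\sum_\pm\Lambda^\pm V_2\Lambda^\pm$ has a gap at $0$ and positive
projector $\Lambda^+$. By (\ref{sch}), it differs from $h_a$ by $O_\prec(1)$
in the norm $\|\cdot\|_{5/3}$. The first bound follows from (\ref{kato}).

For neighboring sites $x,x'$, Cauchy-Schwarz and (\ref{geo}) give
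$$|\varphi(x)-\varphi(x')|^2\prec\alpha^2\int m_\theta^2\,\ell^{-3}\,
\one(x\hbox{ or }x'\in\Sigma_\theta)\,d\theta .$$
Summing, we find $\|\nabla\varphi\|_{\ell^2}\prec Z^{-1/3}$. The second bound
follows from (\ref{kato}) and (\ref{sch}). Interpolation with
$\|\varphi\|_\infty\lesssim Z^{-2/3}$ gives
$\|\nabla\varphi\|_{\ell^{5/2}}\prec Z^{-2/5}$. Finally,
$Q_V^2=\Lambda^+Q_V\Lambda^+-\Lambda^-Q_V\Lambda^-$, so the diagonal blocks of
$Q_V$ have trace norm $O_\prec(1)$. Hence
$$|\tr\varphi Q_V|\le\|\varphi\|_\infty\|Q_V\|_2^2
+2\|[\Lambda^+,\varphi]\|_{5/2}\|Q_V\|_{5/3}\prec Z^{-2/5}.\eqno\Box$$

\begin{lemma}\label{dens}
Let $0\le\gamma\le1$ act on the lattice, with $\tr\gamma\lesssim Z$ and
$\tr(\min(p^2,1)\gamma)\lesssim Z^{1/3}$. Put $t=\tr f_\theta\gamma$. For
$0<\kappa\le1$ there is $t'=t'_\theta\ge0$ with
\begin{equation}\label{tsplit}
t\le C(r\kappa)^3+t',\qquad\int t\,dz\lesssim r^3Z,\qquad
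\int t'dz\lesssim r^3\kappa^{-2}Z^{1/3}.
\end{equation}
Moreover $\int_{r\le r_1}\min(t,t^2)\,d\theta\lesssim Z^{3/5}r_1^{1/5}$.
\end{lemma}

\noindent{\bf Proof}. In $t^{1/2}=\|f_\theta^{1/2}\gamma^{1/2}\|_2$ insert
$1=\one(|p|\le\kappa)+\one(|p|>\kappa)$. Since
$\tr f_\theta\one(|p|\le\kappa)\lesssim(r\kappa)^3$ and
$\int f_\theta\,dz\lesssim r^3$, we get (\ref{tsplit}). It follows that
$\min(t,t^2)\lesssim(r\kappa)^3t+t'$. Choose $\kappa^5=Z^{-2/3}r^{-3}$, which
is at most $1$ for $r\ge r_a$. Then
$\int\min(t,t^2)dz\lesssim Z^{3/5}r^{21/5}$, and we integrate in $r$.
\hfill$\Box$

\sect{7 - The QED energy}

By Lemma \ref{pol} and the Shale-Stinespring theorem \cite[Ch.~10]{Th}, our
Fock space is also that of the electrons and positrons defined by $P_a$, with
the same charge operator. In this picture $\HH_0+\widehat{gV}$ is a constant
$E_V$ plus the sum of the one-particle energies $|h_a|$. We set
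$E_{\rm vac}=E_0+E_V$.

Consider a state of charge $N$ with $\av\cN<\infty$. Let $0\le\Gamma\le1$ be
its one-body density matrix, so that $\av{\widehat F}=\tr F(\Gamma-\Lambda^-)$.
With $P_a^\perp=1-P_a$, put
$$\gamma=P_a\Gamma P_a,\qquad\gamma^h=P_a^\perp(1-\Gamma)P_a^\perp .$$
Then $\tr\gamma-\tr\gamma^h=N$, and
\begin{align}
\av{\HH_0+\widehat{gV}+\widehat\varphi}={}&E_V+N+\tr A_a\gamma
+\tr(|h_a|+1-\varphi)\gamma^h\nonumber\\
&+\tr\varphi Q_V+2\,{\rm Re}\tr(P_a\varphi P_a^\perp\Gamma).\label{quad}
\end{align}
We also have the elementary bounds
\begin{equation}\label{elem}
\begin{gathered}
\|P_a^\perp\Gamma P_a\|_2^2\le\tr\gamma^h,\qquad
\av{\cN_-}\le2\tr\gamma^h+2\|Q_V\|_2^2,\\
0\le\Theta-\wick\Theta\prec\cN=N+2\cN_- .
\end{gathered}
\end{equation}

\noindent{\bf Proof of Proposition \ref{pQED}}.

\step{Step 1} \emph{The upper bound.} We first complete $\gamma_a$ to an
operator $0\le\gamma\le P_a$ of trace $N$. Up to an arbitrarily small error,
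$\gamma_a$ has finite rank. The spectral subspace of $h_a$ for
$[1,1+Z^{-2}]$ has infinite dimension. So it contains $N$ orthonormal vectors
that are orthogonal to the range of $\gamma_a$ and vanish on the support of
$g$. We put the missing trace in these vectors. This changes
$\tr A_a\gamma_a$ by at most $Z^{-1}$, and does not change $f_\theta\gamma_a$.

Lieb \cite{Li2} has shown that there is a mixed state of $N$ fermions whose
one-body density matrix is $\gamma$, and whose two-body density matrix is at
most the antisymmetrized product $\gamma\otimes\gamma$. We place it on top of
the filled sea $P_a^\perp$. For this trial state $\gamma^h=0$,
$\av{\cN_-}\prec1$, the last term of (\ref{quad}) vanishes, and
$Q:=\Gamma-\Lambda^-=\gamma+Q_V$. As $F_\theta\ge0$, the expectation of
$\wick{R_\theta^2}$ is at most its quasi-free value. By Wick's theorem,
\begin{equation}\label{wickup}
\av{\wick\Theta}\le\int(\tr F_\theta Q-m_\theta)^2d\theta
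-\int_{r\ge1}\tr(F_\theta QF_\theta Q)\,d\theta .
\end{equation}

In the first integral we write
$$\tr F_\theta Q-m_\theta=(\tr f_\theta\gamma_a-m_\theta)+\tr F_\theta Q_V
-2\,{\rm Re}\tr(f_\theta\Lambda^+\gamma\Lambda^-).$$
The square of the first term has integral $O_\prec(Z^{3/5})$. This follows
from Lemma \ref{lat} for $r\ge1$, and from Lemma \ref{dens} for $r<1$, where
$t\prec1$. The second term is $O_\prec(1)$ in $L^2(d\theta)$, since it only
involves the diagonal blocks of $Q_V$. So is the third. Indeed, (\ref{ann})
applied to one-pair states gives
$\int|\tr(f_\theta\Lambda^+Y\Lambda^-)|^2d\theta\prec\|Y\|_2^2$, and
$\|\gamma\Lambda^-\|_2\le\|Q_V\|_2\prec1$.

The second integral in (\ref{wickup}) is the square of a seminorm of $Q$,
bounded by $C\|Q\|_2$. It agrees with $X_a$ on operators of the form
$\Lambda^+Y\Lambda^+$. Both $Q$ and $\gamma$ are within $O_\prec(1)$ of
$\Lambda^+\gamma\Lambda^+$ in Hilbert-Schmidt norm. So this integral equals
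$X_a(\gamma_a)+O_\prec(Z^{1/3})$. Altogether,
$$\av{\wick\Theta}\le-X(\gamma_0)+O_\prec(Z^{3/5}),\qquad\av\Theta\prec Z .$$
Theorem \ref{dress}, (\ref{quad}), Lemmas \ref{lat} and \ref{pol}, and
(\ref{Estar}) now give
\begin{equation}\label{upper}
E^{QED}(N)-E_{\rm vac}-N-E_*\prec Z^{-2/5}.
\end{equation}

\step{Step 2} \emph{Reduction of the lower bound.} Take a unit vector $\Psi$
of charge $N$, in the domain of $\cN$, with
$\av{\cU^*\HH\,\cU}\le E^{QED}(N)+Z^{-1}$. From now on
$\av\cdot,\Gamma,\gamma,\gamma^h$ refer to $\Psi$.

Let $\gamma'\le\gamma$ be the multiple of $\gamma$ with trace $N$, and let
$\gamma^c=PJ\Pi_a\gamma'\Pi_aJ^*P\in\cS$. Since $A_a\ge-1$, Lemma \ref{lat}
gives
$$\tr A_a\gamma\ge\tr A\gamma^c+\tr(1-\Pi_a)\gamma'-\tr\gamma^h-CZ^{-1}.$$
The last term of (\ref{quad}) is $O_\prec(Z^{-1/3}(\tr\gamma^h)^{1/2})$. We
insert these bounds in Theorem \ref{dress} and use (\ref{elem}). The gap of
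$h_a$ absorbs all small multiples of $\tr\gamma^h$. For some $c>0$ and
$0\le\tau\prec\alpha^{1/2}$, we obtain
\begin{equation}\label{lower}
\begin{split}
E^{QED}(N)&-E_{\rm vac}-N-E_*\\
&\ge\Xi+\frac\alpha2\big((1-\tau)\av{\wick\Theta}+X(\gamma_0)\big)
-O_\prec(Z^{-2/5}),
\end{split}
\end{equation}
where
$$\Xi=(\tr A\gamma^c-E_A)+\tr(1-\Pi_a)\gamma'+c\tr\gamma^h$$
is a sum of three nonnegative terms. It remains to prove that
\begin{equation}\label{goal}
\av{\wick\Theta}\ge-X(\gamma_0)-CZ^{2/3-\delta}.
\end{equation}

\step{Step 3} \emph{The density matrix of the electrons.} By (\ref{elem}),
$-\alpha\av{\wick\Theta}\prec1+\alpha\tr\gamma^h$. Comparing (\ref{lower})
with (\ref{upper}), we get $\Xi\prec1$ and $\av{\cN_-}\prec1$. In particular,
Lemma \ref{ref} (ii) applies to $\gamma^c$.

Let $\gamma_+=\Lambda^+\Gamma\Lambda^+$. We have
$\tr\gamma_+=N+O_\prec(1)$ and $\|(\Lambda^+-P_a)\Gamma^{1/2}\|_2\prec1$.
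Together with $\Xi\prec1$ and Lemma \ref{lat}, this transfers the bounds of
Lemma \ref{ref} (ii) to $\gamma_+$:
$$\tr\big(\min(p^2,1)\gamma_+\big)\lesssim Z^{1/3},\qquad
\|\gamma_+-\gamma_a\|_2^2\lesssim Z^{1-s}.$$
The lower bound on $\|\gamma_0\|_2$ then gives
$\tr\gamma_+(1-\gamma_+)\lesssim Z\vartheta$, where $\vartheta=Z^{-s/2}$. So
the projector $\Pi=\one(\gamma_+>1/2)$ satisfies $\Pi\le2\gamma_+$ and
\begin{equation}\label{near}
\|\gamma_+-\Pi\|_2^2+\tr(1-\Pi)\gamma_++\|\Pi-\gamma_a\|_2^2
\lesssim Z\vartheta .
\end{equation}

\step{Step 4} \emph{Correlation inequalities.} We need inequalities of the
type proved in \cite{Ba,GS}, but valid in the presence of positrons. We fix
$\theta$ and drop it from the notation. Write $R=R_+-R_-$. Here $R_+$ is the
sum of $F_+=\Lambda^+f\Lambda^+$ over the electrons, and $R_-$ is the sum of an
operator $0\le F_-\le1$ over the positrons. Put
$$t=\av{R_+}=\tr f\gamma_+,\qquad t_-=\av{R_-},\qquad
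\mathfrak c=\av{\wick{R^2}}-\av R^2 .$$
Then $\av{\wick\Theta}\ge\int\mathfrak c\,d\theta$, and
$\int t_-\,d\theta\prec\av{\cN_-}\prec1$. If $\sigma^2$ is the variance of
$R$, then
\begin{equation}\label{c1}
\mathfrak c\ge\sigma^2-\tr F_+^2\gamma_+-t_-\ge-t-t_- .
\end{equation}

The nonnegative operators $R_\pm$ and $\wick{R_\pm^2}$ commute, and
$\wick{R_\pm^2}\ge R_\pm^2-R_\pm$. Hence
$$\wick{R^2}\ge\max\big(-2R_+R_-,\ (R_+-R_-)^2-R_+-R_-\big)\ge-8R_- .$$
For the last inequality, use the first expression if $R_+\le4$ and the second
otherwise. Thus $\mathfrak c\ge-8t_--(t-t_-)^2$. We apply this when
$t_-\le t\le1$, and (\ref{c1}) in the other cases, to get
\begin{equation}\label{c2}
\mathfrak c\ge-\min(t,t^2)-8t_- .
\end{equation}

To recover the exchange term, we bound $\sigma$ from below by the uncertainty
principle, in the spirit of \cite{PS}. Let $Y=\Pi F_+(1-\Pi)$, and
$$\lambda=\|Y\|_2,\qquad\eta=\|F_+(\gamma_+-\Pi)\|_2,\qquad
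e=\tr F_+(1-\Pi)\gamma_+ .$$
Note that $\lambda^2=\tr\Pi F_+^2-\tr(f\Pi f\Pi)\le2t$. Given an orthonormal
basis $(\phi_k)$, we have $Y=\sum_k|u_k\rangle\langle v_k|$ with
$u_k=\Pi F_+^{1/2}\phi_k$ and $v_k=(1-\Pi)F_+^{1/2}\phi_k$. The creator of
$u_k$ has norm $\|u_k\|$, so
$$\|\widehat Y\Psi\|\le\sum_k\|u_k\|\av{v_k,\gamma_+v_k}^{1/2}
\le\sqrt{2te}.$$
From $[\widehat Y,\widehat Y^*]\le\lambda^2$ we get
$\|\widehat Y^*\Psi\|\le\lambda+\sqrt{2te}$. On the other hand
$\av{[\widehat Y,R]}=\tr([Y,F_+]\gamma_+)$ and $\tr([Y,F_+]\Pi)=\lambda^2$.
Therefore
$$\lambda^2-2\lambda\eta\le|\av{[\widehat Y,R]}|
\le\sigma\big(\lambda+2\sqrt{2te}\big).$$
This implies $\sigma\ge\lambda-2\eta-2\sqrt{2te}$, and then
$\sigma^2\ge\lambda^2-4\lambda(\eta+\sqrt{2te})$. When $e>1$ we use instead
$\sigma^2\ge\lambda^2-2t$. Since $\tr F_+^2(\gamma_+-\Pi)\le e$, the first
inequality in (\ref{c1}) becomes
\begin{equation}\label{c3}
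\mathfrak c\ge-\tr(f\Pi f\Pi)-t_-
-C\big(e+\eta\sqrt t+t\min(1,\sqrt e)\big).
\end{equation}

\step{Step 5} \emph{Integration over the scales.} Let $y=\vartheta^{-1/10}$,
$r_1=Z^{1/3}/y$ and $r_2=Z^{1/3}y$. The terms $t_-$ cost $O_\prec(1)$ in
total, and we omit them.

For $r<r_1$, (\ref{c2}) and Lemma \ref{dens} bound the integral of
$\mathfrak c$ from below by $-CZ^{2/3}y^{-1/5}$. For $r>r_2$, (\ref{c1})
bounds it from below by $-CZ/r_2=-CZ^{2/3}/y$.

For $r_1\le r\le r_2$ we use (\ref{c3}). By (\ref{near}),
$\int(e+\eta^2)\,dz\lesssim r^3Z\vartheta$. The choice $\kappa=Z^{-1/3}y$ in
(\ref{tsplit}) gives
$$t\min(1,\sqrt e)\lesssim y^3\sqrt{te}+t',\qquad
\int t'dz\lesssim r^3Zy^{-2}.$$
By Cauchy-Schwarz, the error terms in (\ref{c3}) have integral at most
$$Cr_1^{-1}Z\big(y^3\sqrt\vartheta+y^{-2}\big)\lesssim Z^{2/3}/y .$$
Finally,
$\int_{r\ge r_1}\tr(f_\theta Yf_\theta Y)d\theta\lesssim\|Y\|_2^2/r_1$ for
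every self-adjoint $Y$. With $Y=\Pi-\gamma_a$, the triangle inequality and
Lemma \ref{lat} give
\begin{align*}
\int_{r_1\le r\le r_2}\tr(f_\theta\Pi f_\theta\Pi)\,d\theta
&\le\Big(X_a(\gamma_a)^{1/2}+C(Z^{2/3}y\vartheta)^{1/2}\Big)^2\\
&\le X(\gamma_0)+CZ^{2/3}/y .
\end{align*}
As $y^{-1/5}=Z^{-s/100}=Z^{-\delta}$, this proves (\ref{goal}). With
(\ref{upper}) and (\ref{lower}), the proof of Proposition \ref{pQED} is
complete. \hfill$\Box$

\end{document}
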